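\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ps}{p_{\mathrm s}}
\newcommand{\pM}{p_{\mathrm M}}

\title{\scshape Mutual percolation on interdependent networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In mutual percolation, $k\ge 2$ graphs called \emph{layers} share a set of agents, some agents fail at random, and one looks for sets of surviving agents that are connected in every layer. Buldyrev, Parshani, Paul, Stanley and Havlin predicted that for randomly coupled layers, the size of the largest such set is determined by the site percolation curves of the individual layers, and that it collapses discontinuously. This was previously proved for two Erd\H{o}s-R\'enyi layers.

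We prove the predicted formula for any number of arbitrary layers whose percolation curves converge and whose giants are unique, with full or partial interdependence. The collapse is discontinuous for fully interdependent layers with uniformly integrable degrees, and for two square lattices with any positive fraction of shared agents. We then couple two $d$-dimensional tori of side $L$ by links of limited length. The formula remains valid when this length is much larger than $(\log L)^{1/(d-1)}$. For long links well below that scale it is replaced by an equal-area rule with a strictly larger threshold. In the plane, every positive failure rate then causes a collapse.
\end{abstract}
\noindent
MSC Class: 05C80, 60C05, 60K35, 82B43

\section{Introduction}

This paper is about the following model. Let $G_1,\dots,G_k$ be graphs, called \emph{layers}, on a common set of $n$ \emph{agents}. Each agent is \emph{open} with probability $p$ and \emph{closed} otherwise, independently of the others. A set $S$ of open agents is \emph{mutually connected} if all induced graphs $G_1[S],\dots,G_k[S]$ are connected. The union of two intersecting mutually connected sets is mutually connected, so the maximal such sets partition the open agents. They are called \emph{mutual components}. The standard example is a power grid controlled through a communication network that needs power: a site works only if it is served by both networks, through sites that work themselves.

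The model was introduced by Buldyrev, Parshani, Paul, Stanley and Havlin~\cite{BPPSH}, and is the basis of a large literature on interdependent networks. They argued that when the layers are matched at random, the density of the largest mutual component solves a system of equations involving only the site percolation curves of the layers, and that it drops to zero discontinuously. The prediction was extended to partial interdependence in~\cite{PBH} and to many layers in~\cite{GBHS}. On this basis, Bashan, Berezin, Buldyrev and Havlin~\cite{BBBH} predicted that two planar lattices collapse abruptly however small the fraction of shared agents is. Li, Bashan, Buldyrev, Stanley and Havlin~\cite{LBBSH} simulated two square lattices in which the two positions of an agent are within distance $r$. Their threshold peaks near $r=8$ and then decreases towards the value $0.683$ of the unrestricted matching. They, and later the authors of~\cite{BBDLH}, also observed that a large enough hole can spread through an otherwise stable system.

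The mathematical difficulty is best seen by comparison with color-avoiding percolation, where the giant class is the intersection of the giant components of $k$ dependent graphs. Lichev and Schapira~\cite{LS} found its density by replacing membership in each giant with the condition of having a large cluster. In mutual percolation, the intersection of the giants is only the first step. It is usually disconnected in each layer, so one has to take giants and intersect again, and the number of rounds is not bounded. Following a fixed number of rounds gives an upper bound, but cannot exclude that a sublinear amount of damage later destroys everything. Theorem~\ref{thm:range} below shows that this does happen in natural examples.

The closest rigorous result is due to Jerrum and Makai~\cite{JM}. For two independent Erd\H{o}s-R\'enyi layers, they determined the density of the largest mutual component (a \emph{joint component} in their terminology) by means of a two-colored branching process, and showed that its size jumps from bounded to linear. For one-dimensional long-range layers, lower bounds on the threshold were recently proved in~\cite{SBBA}. We are not aware of a proof of the predicted formula for any other family of layers.

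Our aim is to prove the formula without any structural assumption on the layers, and to determine how long the dependency links between two lattices must be for it to hold.

\subsection{Main results}

We allow an agent to belong to only some of the layers. Every agent has a deterministic \emph{type}, which is a nonempty set $I\subseteq[k]=\{1,\dots,k\}$, and the vertex set $V_i$ of $G_i$ consists of the agents whose type contains $i$. Each type $I$ is either absent, in which case $q_I=0$, or shared by $(q_I+o(1))n$ agents with $q_I>0$. We suppose that $\nu_i=\sum_{I\ni i}q_I>0$ for all $i$. The layers are \emph{fully interdependent} if all agents have type $[k]$.

The \emph{$M$-core} $\cS_M$ is the largest set $S$ of open agents such that, for every $i$, all components of $G_i[S\cap V_i]$ have at least $M$ vertices. It is the outcome of the cascade in which an agent fails as soon as its component in one of its layers has fewer than $M$ vertices. Under full interdependence, $\cS_M$ contains every mutual component of size at least $M$, and we write $\cM_1$ and $\cM_2$ for the largest and the second largest mutual component.

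We make two assumptions.
\begin{itemize}
\item[(A1)] The graphs $G_1,\dots,G_k$ are independent, and the law of $G_i$ is invariant under permutations of $V_i$.
\item[(A2)] For every $i$, there is a non-decreasing right-continuous function $g_i:[0,1]\to[0,1]$ with the following property for a dense set of $x\in(0,1)$. If each vertex of $G_i$ is kept independently with probability $x$, the sizes of the two largest components, divided by $|V_i|$, converge in probability to $xg_i(x)$ and $0$.
\end{itemize}
Any graphs satisfy (A1) after independent random relabelings. Assumption (A2) concerns ordinary site percolation on one layer at a time. It holds, for instance, for Erd\H{o}s-R\'enyi graphs, for configuration models under the usual conditions~\cite{Jan}, and for discrete tori (see Lemma~\ref{lem:cell}).

Let $y(p)=(y_1(p),\dots,y_k(p))$ be the largest solution in $[0,1]^k$ of
\begin{equation}\label{eq:system}
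y_i=g_i\Big(\frac{p}{\nu_i}\sum_{I\ni i}q_I\prod_{j\in I\setminus\{i\}}y_j\Big)\quad\text{for all }i\in[k],
\qquad\text{and set}\qquad a_I(p)=p\,q_I\prod_{j\in I}y_j(p).
\end{equation}
By Tarski's fixed point theorem, $y(p)$ exists and dominates every \emph{subsolution}, that is, every vector satisfying the system with $\le$ in place of $=$. Hence $y(\cdot)$ is non-decreasing and has at most countably many discontinuities.

\begin{theorem}\label{thm:main}
Assume \emph{(A1)} and \emph{(A2)}, and let $p\in(0,1)$ be a continuity point of $y(\cdot)$.
\begin{enumerate}[(i)]
\item For every sufficiently small $\delta>0$ and every type $I$,
\[\frac{|\{v\in\cS_{\delta n}: v\text{ has type }I\}|}{n}\xrightarrow[n\to\infty]{\mathbb P}a_I(p),\]
and asymptotically almost surely (a.a.s.) $\cS_{\delta n}$ induces a connected or empty graph in each layer.
\item If the layers are fully interdependent, then with $a(p)=p\prod_{j=1}^ky_j(p)$,
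\[\frac{|\cM_1|}{n}\xrightarrow[n\to\infty]{\mathbb P}a(p)\qquad\text{and}\qquad\frac{|\cM_2|}{n}\xrightarrow[n\to\infty]{\mathbb P}0.\]
\item If, in addition, the degree of a given agent in each layer is uniformly integrable in $n$, then there is $c>0$ such that the function $a(\cdot)$ takes no value in $(0,c)$.
\end{enumerate}
\end{theorem}

Part~(ii) is the formula of~\cite{BPPSH,GBHS}. For layers $G(n,\lambda_i/n)$ it reads $a=p\prod_i(1-\e^{-\lambda_ia})$, which for $k=2$ is the equation of~\cite{JM} after rescaling by $p$. Part~(iii) says that the giant mutual component can only appear by a jump. It covers scale-free layers with finite mean degree, although the ordinary percolation threshold of such a layer may be zero.

When the layers do not have too many connected sets, the remaining components are as small as in~\cite{JM}. The next hypothesis holds for graphs of bounded degree and for $G(n,\lambda/n)$.

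\begin{proposition}\label{prop:small}
In the setting of Theorem~\ref{thm:main}~(ii), suppose that for some $C\ge1$ and all $s$, the expected number of connected sets of size $s$ in each layer is at most $C^sn$. Then a.a.s.\ $|\cM_2|\le2$, and if $a(p)=0$, also $|\cM_1|\le2$.
\end{proposition}

Partial interdependence is expected to make the transition continuous for Erd\H{o}s-R\'enyi layers with few shared agents~\cite{PBH}. We confirm the prediction of~\cite{BBBH} that this never happens for square lattices.

\begin{proposition}\label{prop:planar}
Let $G_1$ and $G_2$ be independently and uniformly labeled copies of the torus $(\Z/L\Z)^2$, sharing a fraction $q+o(1)$ of their agents, where $q\in(0,1)$. Then $y_1(p)=y_2(p)$ vanishes for small $p$, is positive for $p$ close to $1$, and takes no value in $(0,c)$ for some $c=c(q)>0$.
\end{proposition}

We turn to links of limited length. Fix integers $d\ge2$ and $w\ge1$. Let $\ell$ be a multiple of $2w+1$, and let $L=m\ell$ with $m\ge2w+1$. Divide the torus $(\Z/L\Z)^d$ into cubes of side $\ell$, called \emph{cells} and indexed by $(\Z/m\Z)^d$. Take two copies of the torus as layers. Match their vertices by a bijection chosen uniformly among those that send exactly $\ell^d/(2w+1)^d$ vertices of the cell $b$ into the cell $b'$ whenever $\|b-b'\|_\infty\le w$. The $n=L^d$ matched pairs are the agents. Thus the links have length of order $w\ell$, and for large $w$ the displacement of an agent is close to uniform in a cube.

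Let $\theta(x)$ and $p_c$ be the percolation probability and the critical point of site percolation on $\Z^d$. Set $g(x)=\theta(x)/x$ and $g(0)=0$. This function is non-decreasing and right-continuous. For this model, $y(p)$ denotes the largest solution of $y=g(py)$. We also define
\[\Phi_p(y)=\int_0^yg(ps)\,ds-\frac{y^2}{2}\quad\text{for }y\in[0,1],\qquad
\ps=\inf_{x\in(0,1]}\frac{x}{g(x)},\qquad\pM=\inf_{x\in(0,1]}\frac{x^2}{2\int_0^xg},\]
with the convention that division by zero gives $+\infty$. When $\Phi_p$ has a unique maximizer, we denote it by $y_*(p)$.

\begin{theorem}\label{thm:range}
Fix $p\in(0,1)$, and let $\ell\to\infty$ with $d$ and $w$ fixed.
\begin{enumerate}[(i)]
\item If $\ell^{d-1}/\log L\to\infty$ and $y(\cdot)$ is continuous at $p$, then $|\cM_1|/n$ converges in probability to $p\,y(p)^2$.
\item Suppose that $\Phi_p$ has a unique maximizer, and let $\eps>0$. If $w\ge w_0(d,p,\eps)$ and $\ell^{d-1}/\log L\to0$, then a.a.s.
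\[\Big|\frac{|\cM_1|}{n}-p\,y_*(p)^2\Big|\le\eps.\]
\item The maximizer is unique for all but countably many $p$. The function $y$ is zero below $\ps$ and positive above it, and the same holds for $y_*$ and $\pM$. One has $\ps<\min(1,\pM)$ in every dimension, $\pM\ge1$ for $d=2$, and $\pM<1$ for large $d$.
\end{enumerate}
\end{theorem}

So the randomly coupled model does not describe long links in a very large system, even though the two have the same local limit. In particular, if the volume is sent to infinity before the length of the links, the threshold does not approach $\ps$, which is the value estimated as $0.683$ in~\cite{LBBSH}. In the plane it approaches $1$, and the crossover between the two behaviors occurs for links of length of order $\log L$.

\paragraph{Outline of the proofs.}
Two ideas in our proofs have counterparts in~\cite{LS}. The first is to describe simultaneous membership in several dependent giants through lower bounds on cluster sizes. Here this is done by the core $\cS_M$. If the core contains a connected set in some layer, together with fewer than $M$ further vertices, then it is connected in that layer. Hence matching upper and lower bounds give mutual connectivity at no extra cost. The second idea is that an independent giant acts on another graph like a set of independently marked vertices.

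The main step is an exact coupling with independent marks, valid for the entire cascade. We attach to the agents uniform random points in a cube, handed out according to the order in which the agents fail. Seen from any single layer, these points form independent marks (Lemma~\ref{lem:marks}). Upper and lower bounds on the core then reduce to comparing cluster sizes in ordinary site percolation with numbers of points in boxes. This device is related to Sellke's construction for epidemics~\cite{Sel} and to the analysis of the $k$-core by Janson and Luczak~\cite{JL}.

For Theorem~\ref{thm:range}, the same comparison is made cell by cell. Cutting off a region of diameter $\cO(\ell)$ has probability $\exp(-\Theta(\ell^{d-1}))$, and there are polynomially many places in $L$ where this may happen. This balance, similar to the one behind the logarithmic regime in~\cite{LS}, fixes the critical scale. Once a hole exists, the function $\Phi_p$ decides how much damage it causes. Nucleation of this kind is familiar from bootstrap percolation~\cite{AL}. That spatial coupling replaces the largest fixed point of a recursion by an equal-area (Maxwell) rule is known in coding theory as threshold saturation~\cite{KRU,YJNP}. Lemma~\ref{lem:droplet} is a $d$-dimensional variant of the potential method of~\cite{YJNP}.

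\begin{remark}
Our matching has prescribed numbers of links between cells, as in~\cite{KRU}, so that distant regions are independent. It is a regularized version of the model of~\cite{LBBSH}. We do not treat the uniform distribution on all bijections with bounded displacement.
\end{remark}

\paragraph{Further notation and terminology.}
A set of vertices of a layer is identified with the graph that it induces. Distances between cells are measured in the supremum norm, whereas connectivity of a set of cells refers to cells sharing a face. For a function $\varphi$ on $\Z^d$ or on the set of cells, we put
\[\cK\varphi(b)=\frac1{(2w+1)^d}\sum_{\|b'-b\|_\infty\le w}\varphi(b').\]

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} contains the coupling with independent marks, the resulting bounds on the core, and the lattice estimates. The main results are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} lists what remains open.

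\section{Preliminaries on cascades and site percolation}\label{sec:prelim}

In Sections~\ref{sec:marks} and~\ref{sec:bounds}, the layers are fixed graphs and the agents are placed on them at random. The agents are divided into \emph{classes}. A class $t$ has $n_t$ agents, a set of layers $I_t\subseteq[k]$, and a set $V_i^t$ of $n_t$ vertices of $G_i$ for each $i\in I_t$. For every $i$, the sets $V_i^t$ partition the vertex set of $G_i$. The agents of class $t$ are placed on the sets $V_i^t$ by uniform bijections, independently for all $t$ and $i\in I_t$.

\subsection{Coupling a cascade with independent marks}\label{sec:marks}

For every class $t$, sample $n_t$ independent uniform \emph{points} $z=(z_0,(z_i)_{i\in I_t})$ in $[0,1]^{\{0\}\cup I_t}$. Give the points with $z_0>p$ to distinct uniformly chosen agents of the class, and declare these agents closed. This generates the closed agents with the correct law.

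A \emph{pruning} removes open agents one at a time. A vertex is \emph{occupied} if its agent is open and has not been removed. In each step we select a layer $i$ and an occupied vertex $v$ of $G_i$, and call this an \emph{$i$-step}. The agent at $v$ is removed from all its layers. It receives the point with the largest $i$-th coordinate among the points of its class that have not been handed out. The selection of $(i,v)$ and the decision to stop may depend only on the positions and points of the agents that are closed or already removed. When the pruning stops, the remaining points of each class are distributed uniformly at random among its remaining agents.

The \emph{mark} of a vertex of $G_j$ is the point of its agent, with the $j$-th coordinate erased. At any time, $\tau_i^t$ denotes the $i$-th coordinate of the last point handed out in an $i$-step in class $t$, with $\tau_i^t=1$ if there was no such step.

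\begin{lemma}\label{lem:marks}
For every pruning and every $j\in[k]$, the marks of the vertices of $G_j$ are independent and uniform.
\end{lemma}

\begin{proof}
At a given time, call \emph{history} the positions and points of the closed and removed agents. By induction on time, the following holds conditionally on the history, independently for different classes. The occupied vertices of class $t$ are matched uniformly across the layers. Independently of this, the remaining points of class $t$ form an independent uniform sample of the box $[0,p]\times\prod_{i\in I_t}[0,\tau_i^t]$. Let $P^t$ be this box with the $j$-th coordinate erased.

We claim that, given the history, the eventual marks of the occupied vertices of $G_j$ are independent, and uniform in $P^t$ on $V_j^t$. This is clear if the pruning stops, and we use induction on the number of remaining agents. Suppose that the next step selects $(i,v)$ in a class $t$ with $s$ remaining agents. If $j\notin I_t$, nothing changes in layer $j$.

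If $i=j$, the point given to $v$ is selected by its $j$-th coordinate. So the mark of $v$ is uniform in $P^t$, and $P^t$ does not change. The claim follows from the induction hypothesis.

If $j\in I_t\setminus\{i\}$, the vertex vacated in layer $j$ is uniform among the $s$ occupied vertices of $V_j^t$. Its mark is distributed as the element with the largest $i$-th coordinate in a uniform sample of size $s$ from $P^t$. By the induction hypothesis, the other $s-1$ marks are then independent and uniform in the part of $P^t$ with smaller $i$-th coordinate. This is exactly the description of $s$ independent uniform elements of $P^t$ in terms of the position and value of their maximum. The other classes are unaffected, so the claim holds.

Finally, the vertices of $G_j$ are closed independently with probability $1-p$, and the marks of the closed ones are independent and uniform subject to $z_0>p$. Together with the claim at time zero, this proves the lemma.
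\end{proof}

The marks in different layers and the points depend on each other, in a way that varies with the pruning. We shall only use their marginal laws.

\subsection{Lower and upper bounds on the core}\label{sec:bounds}

Let $u=(u_i^t)$ be a vector with entries in $[0,1]$, indexed by the classes $t$ and the layers $i\in I_t$. Define
\begin{align*}
N_t(u)&=\big|\{\text{points $z$ of class $t$ with $z_0\le p$ and $z_j\le u_j^t$ for all $j\in I_t$}\}\big|,\\
A_i(u)&=\bigcup_{t:\,i\in I_t}\big\{v\in V_i^t:\text{the mark $z$ of $v$ has $z_0\le p$ and $z_j\le u_j^t$ for all $j\in I_t\setminus\{i\}$}\big\}.
\end{align*}
By Lemma~\ref{lem:marks}, for fixed $u$ the set $A_i(u)$ is an independent site percolation on $G_i$.

The \emph{natural pruning} selects, as long as possible, an occupied vertex whose component among the occupied vertices of its layer has size less than $M$. It stops at $\cS_M$.

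\begin{lemma}\label{lem:lower}
Run the natural pruning. Let $u$ be a vector and $\cT$ a set of classes, both possibly random. Suppose that for every $i\in\bigcup_{t\in\cT}I_t$ there is a connected set $C_i\subseteq A_i(u)$ of at least $M$ vertices, all in classes from $\cT$, and that
\[|C_i\cap V_i^t|>N_t(u)\qquad\text{for all $t\in\cT$ and $i\in I_t$.}\]
Then the agents placed on the sets $C_i$ belong to $\cS_M$.
\end{lemma}

\begin{proof}
Call an $i$-step in a class $t\in\cT$ \emph{low} if the point that it hands out has $z_i\le u_i^t$. All sets $C_j$ are initially occupied, and they remain so as long as there is no low step. Indeed, the first step that vacates a vertex of $C_j$ is not a $j$-step, since $C_j$ is connected and has at least $M$ vertices. So it is an $i$-step with $i\ne j$, and it is low because $C_j\subseteq A_j(u)$.

Suppose that there is a first low step, say an $i$-step in class $t$. Just before it, all remaining points of class $t$ have $z_i\le u_i^t$, and $C_i\cap V_i^t$ is occupied. The agents on this set therefore receive distinct points with $z_i\le u_i^t$. As $C_i\subseteq A_i(u)$, all these points are counted by $N_t(u)$, contradicting the hypothesis.
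\end{proof}

For the upper bound, fix $\eta>0$ with $1/\eta$ an integer. A \emph{grid vector} is a vector $u$ with entries in $\{\eta,2\eta,\dots,1\}$. Fix also a set $D_i$ of vertices in each layer, possibly empty, and deterministic functions $h_i^t(u)\ge0$ such that $h_i^t$ does not depend on the entry $u_i^t$. Let $B_i(u)$ be the union of the components of $A_i(u)\setminus D_i$ with at least $M$ vertices. We call the class $t$ \emph{regular} if
\[|B_i(u)\cap V_i^t|\le N_t(u)-k\qquad\text{for all $i\in I_t$ and all grid vectors $u$ with $u_i^t\ge h_i^t(u)+\eta$.}\]
Let $\cS_M^D$ be the $M$-core obtained after discarding the agents placed on the sets $D_i$.

\begin{lemma}\label{lem:upper}
There are a pruning and a random grid vector $u$ such that $\cS_M^D$ has at most $N_t(u)$ agents in every class $t$, and $u_i^t\le h_i^t(u)+2\eta$ for every regular class $t$ and every $i\in I_t$.
\end{lemma}

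\begin{proof}
Call an occupied vertex of $G_i$ \emph{doomed} if it lies in $D_i$, or if its component among the occupied vertices outside $D_i$ has size less than $M$. We only select doomed vertices, so no agent of $\cS_M^D$ is ever removed.

Start with all entries of $u$ equal to $1$ and no class \emph{frozen}. As long as some unfrozen class $t$ and some $i\in I_t$ satisfy $u_i^t>h_i^t(u)+2\eta$, make the following attempt. Let $u'$ be obtained from $u$ by decreasing $u_i^t$ by $\eta$. While $\tau_i^t>(u')_i^t$, perform $i$-steps at doomed vertices of $V_i^t$. If we reach $\tau_i^t\le(u')_i^t$, replace $u$ by $u'$. If we run out of doomed vertices in $V_i^t$ first, keep $u$ and freeze $t$.

This procedure terminates, and $\tau\le u$ holds entrywise throughout. Hence at most $N_t(u)$ agents of class $t$ remain, and the occupied vertices of $G_i$ always lie in $A_i(u)$. It is left to show that a class $t$ that becomes frozen is not regular.

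Consider the moment at which the attempt for $(t,i)$ fails. No $i$-step in class $t$ has handed out a point with $z_i\le(u')_i^t$. For $j\ne i$, all earlier attempts for $(t,j)$ succeeded. So just before the last $j$-step in class $t$, if there was one, $\tau_j^t$ exceeded the current value of $u_j^t$. Thus at most one $j$-step has handed out a point with $z_j\le u_j^t$. It follows that at least $N_t(u')-(k-1)$ agents of class $t$ remain. None of their vertices in $G_i$ is doomed, so all of them lie in $B_i(u)=B_i(u')$. Since $(u')_i^t\ge h_i^t(u')+\eta$, the class $t$ is not regular.
\end{proof}

\subsection{Site percolation in a cell}

We use the surface-order large deviation bound for the largest cluster~\cite{Pis,PP}. For $d\ge2$, $x>p_c$ and $\gamma>0$, there is $c>0$ such that for all large $\ell$, site percolation with parameter $x$ in a cube of side $\ell$ satisfies
\begin{equation}\label{eq:pisztora}
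\mathbb P\big(\text{some cluster has at least $(\theta(x)-\gamma)\ell^d$ vertices}\big)\ge1-\exp(-c\,\ell^{d-1}).
\end{equation}

Fix $J\ge1$ and $x_1,\dots,x_J\in[0,1]$ with mean $x$. A \emph{mixed percolation} in a cube $Q$ of side $\ell$ is obtained by splitting $Q$ uniformly at random into $J$ parts of equal size, and keeping each vertex of the $j$-th part independently with probability $x_j$. Given a constant $M_0$, a kept vertex is \emph{large} if its cluster in $Q$ has at least $M_0$ vertices or meets the inner boundary of $Q$.

\begin{lemma}\label{lem:cell}
Let $\gamma>0$, and let $M_0$ be sufficiently large. There is $c>0$ such that for all large $\ell$, each of the following holds with probability at least $1-\exp(-c\,\ell^{d-1})$.
\begin{enumerate}[(a)]
\item For every $j$, the proportion of large vertices in the $j$-th part is within $\gamma$ of $x_jg(x)$.
\item If $x>p_c$, the largest cluster of $Q$ contains all but at most $\gamma\ell^d/J$ large vertices.
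\item Let $Q'$ be a translate of $Q$ adjacent to it along a face, carrying an independent mixed percolation with fixed parameters of mean $x'$. If $x,x'>p_c$, the largest clusters of $Q$ and $Q'$ are connected within $Q\cup Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may let the vertices choose their parts independently, because the parts then have equal sizes with probability at least $(\ell^d+1)^{-J}$. Assume that $x>0$, the other case being trivial. The kept vertices now form a site percolation with parameter $x$. Given this set, they lie in the $j$-th part independently with probability $x_j/(Jx)$.

The expected proportion of large vertices in $Q$ tends to $\theta(x)$ as $\ell\to\infty$ and then $M_0\to\infty$. Whether a vertex is large is determined within distance $M_0$ of it. So (a) follows from the bounded differences inequality. Part~(b) follows from (a) and~\eqref{eq:pisztora}, both applied with a smaller $\gamma$.

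For (c), thin both configurations to the density $x_0=\min(x,x')$, and take a cube $Q''\subseteq Q\cup Q'$ of side $\ell$ with $\lfloor\ell/2\rfloor$ slices in $Q$. With the required probability, the thinned configuration has a cluster in $Q''$ with at least $0.9\,\theta(x_0)\ell^d$ vertices, by~\eqref{eq:pisztora}. By the argument for (a), at most $0.6\,\theta(x_0)\ell^d$ of them lie in either of $Q$ and $Q'$. This cluster therefore has at least $0.3\,\theta(x_0)\ell^d$ vertices in each of the two cubes, and they are large in the original configurations. By (b) with a small $\gamma$, it meets both largest clusters.
\end{proof}

We also need a Peierls estimate that uses only marginal laws. A random set is \emph{$R$-dependent} if its traces on any two sets at distance more than $R$ are independent.

\begin{lemma}\label{lem:peierls}
Fix $R$. Let $X$ be the union of three arbitrarily coupled $R$-dependent random subsets of $(\Z/m\Z)^d$, each containing any given site with probability at most $\beta=o(1)$. Then a.a.s.\ a given site $b_0$ belongs to a component of the complement of $X$ with $(1-o(1))m^d$ sites.
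\end{lemma}

\begin{proof}
View the torus as a box, and call a set $*$-connected if it is connected when diagonal steps are allowed. Suppose that $b_0$ and $b$ are not joined by a path avoiding $X$. Then some $*$-connected subset of $X$ contains one of them or separates them in the box, since minimal separating sets in a box are $*$-connected~\cite{DP,Tim}. If this subset has $s$ sites, it fits in a cube of side $s$, so it lies within distance $s$ of $b_0$ or $b$. There are at most $C^s$ such sets, with $C=C(d)$. If one of them is contained in $X$, then a third of it is contained in one of the three random sets. This has probability at most $3\cdot2^s\beta^{s/(3(2R+1)^d)}$. Summing over $s\ge1$ gives $o(1)$ uniformly in $b$, and Markov's inequality completes the proof.
\end{proof}

\subsection{On stable droplets}

\begin{lemma}\label{lem:droplet}
Let $f:[0,1]\to[0,1]$ be non-decreasing and right-continuous, and set $\Phi(y)=\int_0^yf-y^2/2$. Suppose that all maximizers of $\Phi$ on $[0,1]$ exceed some $y_0\ge0$. Then for every $w$ there is a function $\varphi:\Z^d\to[0,1]$ with finite connected support such that $\varphi\le f(\cK\varphi)$ and $\varphi(0)>y_0$.
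\end{lemma}

\begin{proof}
Extend $f$ to $[0,2]$ by the constant $f(1)$. Then $\Phi$ is non-increasing on $[1,2]$. For $y\in[0,1]$, let $F(y)=\max_{x\in[0,2]}(xy-\int_0^xf)$, so that
\[\frac{y^2}{2}-F(y)=\min_{x\in[0,2]}\Big(\Phi(x)+\frac{(x-y)^2}{2}\Big)\le\Phi(y).\]
Equality holds at a maximizer $y_*$ of $\Phi$. Indeed, the function $x\mapsto\Phi(x)+(x-y_*)^2/2$ is convex, and it is touched from above at the interior point $y_*$ by the parabola $\Phi(y_*)+(x-y_*)^2/2$. So it is minimal there.

Let $B=[-R,R]^d\cap\Z^d$, and let $\psi$ maximize
\[E(\psi)=\sum_{b\in B}\Big(\frac12\psi(b)\,\cK\psi(b)-F(\psi(b))\Big)\]
over the functions $\Z^d\to[0,1]$ that vanish outside $B$. Since $\sum\psi\,\cK\psi\le\sum\psi^2$, we have $E(\psi)\le\sum_{b\in B}\Phi(\psi(b))$. On the other hand, $E(y_*\mathbf 1_B)/|B|\to\Phi(y_*)$ as $R\to\infty$. Hence for large $R$, the function $\psi$ takes a value above $y_0$.

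Moreover, $\psi\le f(\cK\psi)$. Otherwise, by right-continuity, there are $b\in B$ and $x'\in(\cK\psi(b),2]$ with $f(x')<\psi(b)$. For $y>f(x')$ the maximum defining $F(y)$ is attained in $[x',2]$, so $F$ has slope at least $x'$ on $(f(x'),1]$. Decreasing $\psi(b)$ by a small $s>0$ would then increase $E$ by at least $s(x'-\cK\psi(b))>0$.

Now set $\varphi_0=\mathbf 1_B$ and $\varphi_{j+1}=\mathbf 1_B\,f(\cK\varphi_j)$. These functions decrease to a limit $\varphi\ge\psi$, and $\varphi=\mathbf 1_B\,f(\cK\varphi)$ by right-continuity. The iteration preserves the property of being even in each coordinate and non-increasing in the absolute value of each coordinate. So $\varphi$ has this property. Its support is therefore connected, and its maximum is attained at the origin.
\end{proof}

We shall apply this lemma to small perturbations of a given $f$. If $f_j\to f$ almost everywhere, the corresponding functions $\Phi$ converge uniformly. So their maximizers converge whenever the limit has a unique maximizer.

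\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorem~\ref{thm:main} and Propositions~\ref{prop:small} and~\ref{prop:planar}}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i) and~(ii)]
By (A1), the model may be generated as follows. Sample the layers, split the vertex set of each $G_i$ uniformly at random into sets $V_i^I$ of the appropriate sizes, and place the agents as in Section~\ref{sec:prelim}. The classes are the types that are present. We apply Lemmas~\ref{lem:marks}--\ref{lem:upper} conditionally on the layers and the splittings, with $M=\delta n$ and $D_i=\emptyset$.

For a fixed vector $u$, put
\[\alpha_i^I(u)=p\,q_I\prod_{j\in I\setminus\{i\}}u_j^I\qquad\text{and}\qquad x_i(u)=\frac1{\nu_i}\sum_{I\ni i}\alpha_i^I(u)\le p.\]
By Lemma~\ref{lem:marks} and the law of large numbers, for any pruning,
\begin{equation}\label{eq:lln}
\frac{|A_i(u)\cap V_i^I|}{n}\xrightarrow[n\to\infty]{\mathbb P}\alpha_i^I(u)\qquad\text{and}\qquad\frac{N_I(u)}{n}\xrightarrow[n\to\infty]{\mathbb P}u_i^I\,\alpha_i^I(u).
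\end{equation}
The set $A_i(u)$ is independent of $G_i$ and uniform given its size. As in~\cite{LS}, it can thus be coupled to lie a.a.s.\ between two binomial sets with densities arbitrarily close to $x_i(u)$. We apply (A2) to these two sets. Note that $B_i(u)$ is a.a.s.\ contained in the largest component of the bigger one. Furthermore, given $G_i$, $A_i(u)$ and the numbers $|A_i(u)\cap V_i^I|$, the division of $A_i(u)$ into classes is uniform. Let $C_i$ be the largest component of $A_i(u)$. We obtain, for all $\gamma>0$ and $0\le x<x_i(u)$, that a.a.s.
\begin{equation}\label{eq:sandwich}
|C_i\cap V_i^I|\ge\big(g_i(x)\,\alpha_i^I(u)-\gamma\big)n\qquad\text{and}\qquad|B_i(u)\cap V_i^I|\le\big(g_i(x_i(u))\,\alpha_i^I(u)+\gamma\big)n,
\end{equation}
where the second bound uses the right-continuity of $g_i$.

For the upper bound, use Lemma~\ref{lem:upper} with $h_i^I(u)=g_i(x_i(u))$. The number of grid vectors is bounded, so by~\eqref{eq:lln} and~\eqref{eq:sandwich} a.a.s.\ all classes are regular. The numbers $\bar u_i=\max_Iu_i^I$ then form a subsolution of~\eqref{eq:system} up to an additive error $2\eta$. The functions $g_i$ are upper semicontinuous, so every accumulation point of such vectors as $\eta\to0$ is a subsolution, and is at most $y(p)$. Given $\eps>0$, we may therefore choose $\eta$ so that a.a.s.\ $\cS_{\delta n}$ has at most $N_I(u)\le(a_I(p)+\eps)n$ agents of each type $I$.

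For the lower bound, let $\cT$ be the set of types with $a_I(p)>0$, which we may assume to be nonempty, and let $\delta<\min_{I\in\cT}a_I(p)$. Take $p_-<p$ close to $p$ and $\lambda<1$ with $p\lambda^{k-1}>p_-$. Run the natural pruning and set $u_j^I=\lambda y_j(p_-)$. By continuity of $y(\cdot)$ at $p$, the set $\cT$ consists exactly of the present types $I$ with $\prod_{j\in I}y_j(p_-)>0$.

Let $i$ be a layer used by $\cT$. Almost surely $A_i(u)$ meets only classes from $\cT$. Also, $x_i(u)$ strictly exceeds the argument of $g_i$ in the system~\eqref{eq:system} for $y(p_-)$. Hence the first bound in~\eqref{eq:sandwich} holds with $y_i(p_-)$ in place of $g_i(x)$. Since $y_i(p_-)>u_i^I$, a.a.s.
\[|C_i\cap V_i^I|>N_I(u)\ge(a_I(p)-\eps)n\qquad\text{for all $I\in\cT$ and $i\in I$},\]
provided that $p_-$ is close enough to $p$. For small $\eps$ we have $|C_i|\ge\delta n$, and Lemma~\ref{lem:lower} places the sets $C_i$ in the core. This proves the convergence in~(i).

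The two bounds also show that a.a.s.\ the core has fewer than $\delta n$ vertices outside $C_i$ in a layer $i$ used by $\cT$, and fewer than $\delta n$ vertices in any other layer. So it is connected in the former layers and empty in the latter.

Under full interdependence, $\cS_{\delta n}$ is thus a.a.s.\ empty or mutually connected, and it contains all mutual components of size at least $\delta n$. As $\delta$ is arbitrarily small, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
Let $\omega(x)=\sup_{n,i}\mathbb E[d_i\min(1,xd_i)]$, where $d_i$ is the degree of a given agent in $G_i$. By uniform integrability, $\omega(x)\to0$ as $x\to0$.

Keep the vertices of $G_i$ with probability $x$, and count the kept edges that lie in components of size at least three. Given $G_i$, an edge $vv'$ is counted with probability at most $x^2(\min(1,x\deg v)+\min(1,x\deg v'))$. So the expected count is at most $x^2\omega(x)n$. A component with $s\ge3$ vertices contributes at least $s-1$ edges, and hence $g_i(x)\le x\,\omega(x)$ on the dense set from (A2). By monotonicity, there is $c_0>0$ such that $g_i(x)<x$ for all $i$ and all $x\in(0,c_0]$.

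Suppose that $a(p)>0$. Let $y_j$ be the smallest entry of $y(p)$, and take $i\ne j$. Then~\eqref{eq:system} gives $py_j\le y_i\le g_i(py_j)$. This forces $py_j>c_0$, so $a(p)\ge c_0^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
By (A1), a given set of $s$ agents is connected in both $G_1$ and $G_2$ with probability at most $(C^sn/\binom ns)^2$. The expected number of mutually connected sets with size between $3$ and $n/(2C^2)$ is therefore at most
\[\sum_{3\le s\le n/(2C^2)}n^2\Big(\frac{C^2s}{n}\Big)^s\le\frac{C^6}{n}\sum_{s\ge3}s^3\,2^{3-s}=\cO\Big(\frac1n\Big).\]
The proposition now follows from Theorem~\ref{thm:main}~(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
By Lemma~\ref{lem:cell} with $J=1$, assumption (A2) holds with $g_1=g_2=g$. The largest solution of~\eqref{eq:system} is symmetric, so its entries equal the largest solution $y$ of $y=g(p(1-q+qy))$. It is zero for $p<p_c$. It is positive for $p>\ps$ because $1-q+qy\ge y$, and $\ps<1$ by Theorem~\ref{thm:range}~(iii).

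Kesten and Zhang~\cite{KZ} proved that in two dimensions $\theta(x)$ is bounded below near $p_c$ by a power of $x-p_c$ with exponent less than one. In particular, $\theta(p_c+s)/s\to\infty$ as $s\downarrow0$. Choose $c\in(0,1/4)$ with $\theta(p_c+p_cqc)\ge2c$, and suppose that $0<y<c$. Then $p\ge p(1-q+qy)\ge p_c$, so
\[g\big(p(1-q+q(y+c))\big)\ge\theta(p_c+p_cqc)\ge y+c.\]
Thus $y+c$ is a subsolution, contradicting the maximality of $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}~(i)}

Put $J=(2w+1)^d$. The matching of Theorem~\ref{thm:range} is obtained by splitting every cell of each layer uniformly and independently into $J$ equal parts, and matching corresponding parts uniformly. So we are in the setting of Section~\ref{sec:prelim}. There is one class $t=(b,b')$ for each ordered pair of cells within distance $w$, with $V_1^t\subseteq b$, $V_2^t\subseteq b'$ and $n_t=\ell^d/J$. By Lemma~\ref{lem:marks}, for fixed $u$ and $i$ the traces of $A_i(u)$ on the cells are independent mixed percolations. In the cell $b$ their means are
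\[x_1(b,u)=\frac pJ\sum_{b'}u_2^{(b,b')}\qquad\text{and}\qquad x_2(b,u)=\frac pJ\sum_{b'}u_1^{(b',b)}.\]

Fix a pruning, a finite set $\Lambda\subseteq[0,1]$, a number $\gamma>0$ and a sufficiently large $M_0$. A cell $b$ is \emph{good} if the following holds for every vector $u$ with entries in $\Lambda$:
\begin{itemize}
\item for $i=1,2$, the set $A_i(u)$ satisfies (a) and (b) of Lemma~\ref{lem:cell} in $b$, and (c) for $b$ and each cell adjacent to it;
\item $|N_t(u)-p\,u_1^tu_2^t\,n_t|\le\gamma n_t$ for all classes $t$ of the form $(b,b')$ or $(b',b)$.
\end{itemize}
Only boundedly many entries of $u$ are involved. The set of cells that are not good is a union of three finitely dependent random sets, coming from the first layer, the second layer and the points. By Lemma~\ref{lem:cell} and Hoeffding's inequality, each of them contains a given cell with probability at most $\exp(-c\,\ell^{d-1})$.

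The next two lemmas translate Lemmas~\ref{lem:lower} and~\ref{lem:upper} into statements about functions on the cells. They serve for both regimes.

\begin{lemma}\label{lem:survive}
Fix $0<p_-<p$, $\lambda\in(p_-/p,1)$ and a finite set $\Lambda_0\subseteq[0,1]$. Run the natural pruning, with $\Lambda=\lambda\Lambda_0$ and $\gamma$ sufficiently small. Let $\Psi$ be a possibly random function from the cells to $\Lambda_0$ with $\Psi\le g(p_-\cK\Psi)$, whose support is connected and consists of good cells. If
\[M\le s(\Psi):=p\lambda^2\ell^d\sum_b\Psi(b)\,\cK\Psi(b),\]
then in each layer $\cS_M$ contains a connected set of at least $s(\Psi)$ vertices.
\end{lemma}

\begin{proof}
Set $u_1^{(b,b')}=\lambda\Psi(b)$ and $u_2^{(b,b')}=\lambda\Psi(b')$, and let $\cT$ consist of the classes with both cells in the support of $\Psi$. For $b$ in the support we have $g(p_-\cK\Psi(b))>0$. Hence $x_i(b,u)=p\lambda\cK\Psi(b)>p_c$ and $g(x_i(b,u))\ge\Psi(b)$.

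By (c), the largest clusters of $A_i(u)$ in the cells of the support are contained in a connected subset $C_i$ of $A_i(u)$ lying within these cells. Almost surely $C_i$ meets only classes from $\cT$. By (a) and (b), for $t=(b,b')\in\cT$,
\[|C_i\cap V_i^t|\ge\big(p\lambda\Psi(b)\Psi(b')-2\gamma\big)n_t>\big(p\lambda^2\Psi(b)\Psi(b')+\gamma\big)n_t\ge N_t(u),\]
if $\gamma$ is small in terms of $p$, $\lambda$ and $\Lambda_0$. Summing over $t$ gives $|C_i|\ge s(\Psi)$, and Lemma~\ref{lem:lower} applies.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $\eta<p_c/2$ with $1/\eta$ an integer, $\Lambda=\{\eta,2\eta,\dots,1\}$, $\gamma=p\eta^2/3$ and $M\ge M_0$. Let $D_1$ be the union of a deterministic set $\cQ$ of cells, and let $D_2=\emptyset$. For large $\ell$, there are a pruning and a random function $U$ from the cells to $[0,1]$ with the following properties. If all cells within distance $w$ of $b$ are good, then
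\begin{equation}\label{eq:U}
U(b)\le g(p\,\cK U(b))+2\eta,
\end{equation}
and if they also belong to $\cQ$, then $U(b)\le2\eta$. If $b$ and $b'$ are good, then $\cS_M^D$ has at most $(p\,U(b)U(b')+\eta)n_t$ agents in the class $t=(b,b')$.
\end{lemma}

\begin{proof}
For $t=(b,b')$, take $h_1^t(u)=g(x_1(b,u))\mathbf 1_{\{b\notin\cQ\}}$ and $h_2^t(u)=g(x_2(b',u))$ in Lemma~\ref{lem:upper}. Suppose that $b$ and $b'$ are good. The vertices of $B_1(u)$ are large in their cells and avoid $D_1$, so $|B_1(u)\cap V_1^t|\le(p\,u_2^th_1^t(u)+\gamma)n_t$. If $u_1^t\ge h_1^t(u)+\eta$, then $N_t(u)$ exceeds this bound by at least $(p\eta^2-2\gamma)n_t\ge2$. The second layer is treated in the same way, so $t$ is regular.

Let $u$ be the vector given by Lemma~\ref{lem:upper}, and let $U(b)$ be the largest of the entries $u_1^{(b,b')}$ and $u_2^{(b',b)}$ over all $b'$. Then $x_i(b,u)\le p\,\cK U(b)$, which gives~\eqref{eq:U}. If all cells within distance $w$ of $b$ are good and lie in $\cQ$, then all entries $u_1^{(b,b')}$ and $u_1^{(b',b)}$ are at most $2\eta$. Thus $x_2(b,u)<p_c$, and the entries $u_2^{(b',b)}$ are at most $2\eta$ as well. The last assertion follows from the estimate on $N_t(u)$.
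\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}~(i)]
Here $m^d\exp(-c\,\ell^{d-1})\to0$, so for each of the two prunings a.a.s.\ all cells are good. Fix $\delta,\eps>0$ and let $M=\delta n$.

Apply Lemma~\ref{lem:descend} with $\cQ=\emptyset$. The number $\bar U=\max U$ satisfies $\bar U\le g(p\bar U)+2\eta$. By upper semicontinuity of $g$, it exceeds $y(p)$ by an arbitrarily small amount if $\eta$ is small. So a.a.s.\ $|\cS_M|\le(p\,y(p)^2+\eps)n$. If $y(p)=0$, taking $\eps<\delta$ shows that $\cS_M$ is empty, and we are done.

Otherwise, take $\delta=p\,y(p)^2/2$ and $\eps<\delta/2$. Apply Lemma~\ref{lem:survive} to the constant function $\Psi=y(p_-)$, with $p_-$ close to $p$. A.a.s.\ the core contains in each layer a connected set of at least $(p\,y(p)^2-\eps)n$ vertices. It has fewer than $M$ further vertices, so it is mutually connected and equals $\cM_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}~(ii) and~(iii)}

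\begin{proof}[Proof of Theorem~\ref{thm:range}~(ii)]
Write $y_*=y_*(p)$. We have $y_*<1$ because $g(p)<1$, and $m=L^{1-o(1)}$ in the present regime. Let $M=\delta n$ with $\delta>0$ fixed, and let $\xi>0$ be small.

\emph{The upper bound.} Take $p_+\in(p,1)$ and $\eta$ as in Lemma~\ref{lem:descend} with $p_+(1+\eta)\le1$. Let $f$ be the right-continuous version of the non-decreasing function
\[y\mapsto\max\big(0,\,1-2\eta-g(p_+(1-y+\eta))\big).\]
As $p_+\to p$ and $\eta\to0$, it converges almost everywhere to $1-g(p(1-y))$. The function $\Phi$ associated with this limit in Lemma~\ref{lem:droplet} is $\Phi_p(1-y)-\Phi_p(1)$, whose unique maximizer is $1-y_*$. We may therefore fix $p_+\le p+\xi$ and $\eta\le\xi$ such that Lemma~\ref{lem:droplet} applies to $f$ with $y_0=1-y_*-\xi$. Fix any $w\ge1/\eta$. Let $\varphi$ be the resulting function, with support in $[-R,R]^d$. Note that $\varphi\le1-2\eta$, and that $\cK\varphi$ changes by at most $1/(2w+1)\le\eta/2$ between adjacent sites.

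We close the agents in two independent rounds, with probabilities $1-p_+$ and $1-p/p_+$. The second round is indexed by the vertices of the first layer, and is independent of the matching. A \emph{nucleus} is a cube of $(2R+2w+1)^d$ cells whose outer vertex boundary in the first layer is closed in the second round. A given cube is a nucleus with probability $\exp(-\cO(\ell^{d-1}))=L^{-o(1)}$, and there are $L^{d-o(1)}$ cubes with disjoint boundaries. So a.a.s.\ a nucleus exists.

Condition on the second round, and let $\cQ$ be the set of cells of a nucleus, with central cell $c_0$. The nucleus has fewer than $M$ vertices, so the core avoids it in the first layer. The core is thus contained in the set $\cS_M^D$ of Lemma~\ref{lem:descend} for the first round alone. We apply that lemma with $p_+$ in place of $p$. Call a cell \emph{safe} if all cells within distance $R+w$ of it are good. By Lemma~\ref{lem:peierls}, a.a.s.\ $c_0$ lies in a connected set $\mathcal C$ of $(1-o(1))m^d$ safe cells.

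We claim that
\begin{equation}\label{eq:slide}
1-U\ge\varphi(\,\cdot-c)\qquad\text{for every }c\in\mathcal C.
\end{equation}
For $c=c_0$, this holds because $U\le2\eta$ within distance $R$ of $c_0$. Suppose that it holds for $c$, and let $c'\in\mathcal C$ be adjacent to $c$. For $b$ within distance $R$ of $c'$,
\[\cK U(b)\le1-\cK\varphi(b-c)\le1-\cK\varphi(b-c')+\eta/2.\]
Since $c'$ is safe, \eqref{eq:U} applies at $b$ and yields
\[1-U(b)\ge\max\big(0,\,1-2\eta-g(p_+(1-\cK\varphi(b-c')+\eta/2))\big)\ge f(\cK\varphi(b-c'))\ge\varphi(b-c').\]
For other $b$ there is nothing to check, so~\eqref{eq:slide} follows by connectivity of $\mathcal C$.

Evaluating~\eqref{eq:slide} at $c$ gives $U\le y_*+\xi$ on $\mathcal C$. All but $o(n)$ agents belong to classes with both cells in $\mathcal C$. Hence a.a.s.
\begin{equation}\label{eq:up}
|\cS_M|\le\big((p+\xi)(y_*+\xi)^2+2\xi\big)n.
\end{equation}

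\emph{The lower bound.} Suppose that $y_*>0$ and $\delta=p\,y_*^2/2$. For $p_-<p$ close to $p$, Lemma~\ref{lem:droplet} applies to $f(y)=g(p_-y)$ with $y_0=y_*-\xi$. Let $\varphi$ now denote the function obtained in this way, with support in $[-R,R]^d$, and let $\Lambda_0$ be its set of values. Choose $\lambda\ge1-\xi$ as in Lemma~\ref{lem:survive}, and run the natural pruning. By Lemma~\ref{lem:peierls}, there is again a.a.s.\ a connected set $\mathcal C$ of $(1-o(1))m^d$ safe cells. Put
\[\Psi=\max_{c\in\mathcal C}\varphi(\,\cdot-c).\]
By monotonicity of $g$ and $\cK$, we have $\Psi\le g(p_-\cK\Psi)$. The support of $\Psi$ is connected and consists of good cells, and $\Psi\ge y_*-\xi$ on $\mathcal C$. By Lemma~\ref{lem:survive}, for small $\xi$ the core a.a.s.\ contains in each layer a connected set of size at least
\begin{equation}\label{eq:low}
\big(p(1-\xi)^2(y_*-\xi)^2-o(1)\big)n.
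\end{equation}

To conclude, take $\xi$ small in terms of $\eps$ and $p\,y_*^2$. If $y_*=0$, then~\eqref{eq:up} with $\delta=\eps$ shows that the core is empty, so $|\cM_1|<\eps n$. If $y_*>0$, the bounds~\eqref{eq:up} and~\eqref{eq:low} differ by less than $M$ and are within $\eps n$ of $p\,y_*^2n$. The core is then mutually connected and equals $\cM_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}~(iii)]
Substitute $x=py$. A positive subsolution of $y=g(py)$ corresponds to some $x\in(0,1]$ with $x\le p\,g(x)$. This gives the statement about $y$ and $\ps$.

Next, $p\,\Phi_p(y)=\int_0^xg-x^2/(2p)$. The right-hand side is strictly decreasing on $[p,1]$, so we may maximize it over $x\in[0,1]$. Its only maximizer is $0$ when $p<\pM$, and its maximum is positive when $p>\pM$. If $x$ and $x'$ are maximizers for $p$ and $p'>p$, adding the two optimality inequalities gives $x\le x'$. So the maximizer is unique for all but countably many $p$.

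Since $g(x)\le x/\ps$ and $g$ vanishes below $p_c$, we have $2\int_0^xg\le(x^2-p_c^2)/\ps$ for $x\ge p_c$. Hence $\pM\ge\ps/(1-p_c^2)>\ps$, as $\ps\ge p_c>0$. A finite open cluster in $\Z^2$ is surrounded by a closed $*$-circuit of at least four vertices. Counting these circuits gives $1-g(x)=\cO((1-x)^4)$ as $x\to1$, for every $d\ge2$. So $g(x)>x$ for some $x<1$, and $\ps<1$.

For $d=2$, one has $p_c\ge1/2$ (see~\cite{Gri}). Thus $\int_0^xg\le\max(0,x-1/2)\le x^2/2$ for all $x$, that is, $\pM\ge1$.

Finally, $p_c\to0$ as $d\to\infty$ (see~\cite{Gri}). Given $x>0$, fix $d_0$ such that $x$ is supercritical on $\Z^{d_0}$. There are $d-d_0$ disjoint copies of $\Z^{d_0}$ in $\Z^d$ that each contain a neighbor of the origin, so $g(x)\to1$ as $d\to\infty$. Therefore $\int_0^1g>1/2$ for large $d$, and then $\pM<1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the outcome of a cascade between randomly coupled networks depends only on their percolation curves, and that for lattices this description breaks down when the links are shorter than $(\log L)^{1/(d-1)}$. Theorem~\ref{thm:main} does not give the limit at a discontinuity of $y(\cdot)$. There the answer should depend on the fluctuations of the layers, which (A2) does not control. As Lemma~\ref{lem:marks} is exact, it may be useful for studying the critical window for specific layers.

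For lattices, we leave open the regime where $\ell^{d-1}/\log L$ tends to a positive constant. We expect the threshold to vary with this constant, according to the cost of the cheapest surface that encloses a growing hole. It would also be desirable to extend Theorem~\ref{thm:range} to a uniformly random bijection with bounded displacement. The main missing ingredient is a Peierls estimate for the numbers of links between cells.

The hardest question seems to be the nature of the transition on $\Z^d$ for links of fixed length. Theorem~\ref{thm:range} produces a jump only in the limit of long links, and does not decide whether the density of an infinite mutual component is discontinuous before that limit is taken.

\end{document}
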